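\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introchar}{Theorem \ref{CharThm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\d}{\mathrm{d}}

\title[The Entropy Differential and Separation of Variables]{An elementary proof of the entropy characterization of classical minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10}
\keywords{Minimal surfaces, entropy differential, separation of variables}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bernstein and Mettler which characterizes Enneper's surface, the catenoid, the helicoid and their deformations by means of the entropy differential. The hypothesis is a linear equation with constant coefficients for the conformal factor of the metric, and we solve it by separating variables. We also simplify the proof of the resulting curvature estimate for embedded minimal surfaces.
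\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma$ be a non-flat oriented minimal surface in $\R^3$ and let $Q$ be its Hopf differential. Bernstein and Mettler~\cite{BM} attached to $\Sigma$ a second quadratic differential, the \emph{entropy differential} $P$. The purpose of this note is to give a simpler proof of their main result~\cite[Theorem 4.1]{BM}:

\begin{introchar}
Suppose $\Sigma\subset\R^3$ is a connected, oriented, non-flat minimal surface and $\lambda\in\R\setminus\{0\}$. Modulo rigid motions and homotheties:
\begin{enumerate}
\item $P\equiv 0$ forces $\Sigma$ to lie in Enneper's surface;
\item $P\equiv\lambda Q$ forces $\Sigma$ to lie in a deformed catenoid, and to be the catenoid if it is properly embedded;
\item $P\equiv i\lambda Q$ forces $\Sigma$ to lie in a deformed helicoid, and to be the helicoid if it is properly embedded.
\end{enumerate}
\end{introchar}

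The deformed catenoids and helicoids are recalled in Section~\ref{ModelSec}. The proof in~\cite{BM} excludes umbilic points by computing the poles of $P$. It then uses the Frobenius theorem to describe the surfaces with given $P$ and $Q$ by pairs of solutions of Hill's equation, converts these pairs into Weierstrass data, and reduces the resulting $\mathrm{SL}(2,\C)$-family to a normal form under $\mathrm{SU}(2)$ and translations. None of these steps occurs below. We also need neither the holomorphicity of $P$ nor its expression as a Schwarzian derivative, for which see~\cite{BM,MP}.

Instead we work with one real function. In a coordinate $z=x+iy$ adapted to $Q$, write the metric as $f^2|\d z|^2$. After a homothety, the hypothesis becomes
\[
f_{xy}=0,\qquad f_{xx}-f_{yy}=\kappa f,\qquad \kappa\in\{0,1\}.
\]
This is solved at sight, and the solutions allowed by the Gauss equation are the conformal factors of the surfaces in the theorem. So a piece of $\Sigma$ is congruent to a piece of one of them, and the identity theorem extends the congruence to all of $\Sigma$. For the embedded case we exhibit self-intersections of the deformed surfaces, whose existence is stated without proof in~\cite{BM}.

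The method has classical antecedents. In curvature line coordinates, $f_{xy}=0$ says that the curvature lines are planar. Accordingly, the deformed catenoids are Bonnet's minimal surfaces~\cite{Bonnet}, and the deformed helicoids are their conjugates, Thomsen's surfaces. These were studied through their conformal factors by Barthel, Volkmer and Haubitz~\cite{BVH} and by Cho and Ogata~\cite{CO}, whose work is the closest to ours. In particular, the solutions in Lemma~\ref{SepLem} are known. In~\cite{CO} they are extracted from a nonlinear system of ordinary differential equations. Here the hypothesis on $P$ supplies a second linear equation, which makes that analysis unnecessary.

Finally, in Section~\ref{CurvSec} we deduce the curvature estimate~\cite[Theorem 5.3]{BM} without the theory of minimal laminations or of stable surfaces.

\section{A Linear Equation for the Conformal Factor}

\subsection{Definitions}
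Let $\x:M\to\R^3$ be a minimal immersion of a connected oriented surface without boundary, with image $\Sigma$. \emph{Properly embedded} means that $\x$ is injective and proper. We denote by $g$, $K$, $\n$ and $A=-\d\n\cdot\d\x$ the metric, Gauss curvature, oriented unit normal and second fundamental form. The Hopf differential $Q$ is the quadratic differential with real part $A$. It is holomorphic, and its zeros are the umbilic points.

Away from these points put $u=-\frac14\log|K|$. The \emph{entropy form} of~\cite[Section 2.4]{BM} is
\begin{equation}\label{TDef}
T=\text{the trace-free part of }\ -\nabla^2_g u-3\,\d u\otimes\d u,
\end{equation}
and $P$ is the quadratic differential with real part $T$.

A \emph{homothety} is a map $\x\mapsto r\x$ with $r\in\R\setminus\{0\}$. It multiplies $g$ by $r^2$, preserves $\n$ and changes $u$ by a constant. Hence it replaces $(P,Q)$ by $(P,rQ)$.

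We will use the uniqueness part of Bonnet's theorem: two immersions of a connected oriented surface with the same $g$ and $A$ differ by a rigid motion.

\subsection{The entropy differential in adapted coordinates}
Fix $\sigma\in\C$ with $|\sigma|=1$. Near a non-umbilic point, integrating a square root of $-Q/\sigma$ gives a holomorphic coordinate $z=x+iy$ in which
\begin{equation}\label{Adapted}
Q=-\sigma\,\d z^2,\qquad g=f^2|\d z|^2,\qquad f>0.
\end{equation}
We are free to translate $z$.

\begin{lem}\label{CoordLem}
In such a coordinate,
\begin{gather}
f(f_{xx}+f_{yy})-f_x^2-f_y^2=1,\label{Gauss}\\
P=-\frac{2f_{zz}}{f}\,\d z^2.\label{PEqn}
\end{gather}
\end{lem}
\begin{proof}
The principal curvatures are $\pm f^{-2}$, so $K=-f^{-4}$ and $u=\log f$. Comparing with $K=-f^{-2}(u_{xx}+u_{yy})$ gives~\eqref{Gauss}. As $g(\partial_z,\partial_z)=0$ and $\nabla_{\partial_z}\partial_z=2u_z\partial_z$, the definition~\eqref{TDef} gives
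\[
T(\partial_z,\partial_z)=-(u_{zz}-2u_z^2)-3u_z^2=-f_{zz}/f.
\]
Since $P=2T(\partial_z,\partial_z)\,\d z^2$, this is~\eqref{PEqn}.
\end{proof}

\begin{rem}
Written in terms of $u$, both identities appear in~\cite[Section 2.5]{BM}. Linearizing such an expression by an exponential substitution is a standard device; compare Osgood and Stowe~\cite{OS}.
\end{rem}

\subsection{Separation of variables}
As $4f_{zz}=f_{xx}-f_{yy}-2if_{xy}$, for a real constant $\kappa$ the equation $P=-\frac{\kappa}{2}\d z^2$ is equivalent to
\begin{equation}\label{Linear}
f_{xy}=0,\qquad f_{xx}-f_{yy}=\kappa f.
\end{equation}

\begin{lem}\label{SepLem}
Let $f>0$ solve~\eqref{Gauss} and~\eqref{Linear} on a product of open intervals. After a translation of $z$:
\begin{enumerate}
\item if $\kappa=0$, then $f=\frac{1}{2c}(1+c^2|z|^2)$ for some $c>0$;
\item if $\kappa=1$, then $f=a\cosh x-b\cos y$ for some $b\geq0$, where $a=\sqrt{1+b^2}$.
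\end{enumerate}
\end{lem}
\begin{proof}
By~\eqref{Linear}, $f=\phi(x)+\psi(y)$ and $\phi''-\kappa\phi=\psi''+\kappa\psi$. Both sides of the last equation must equal a constant $c$.

If $\kappa=0$, then~\eqref{Gauss} reads $2cf=1+f_x^2+f_y^2$, so $c>0$. After a translation $f=\frac c2|z|^2+d$, and~\eqref{Gauss} becomes $2cd=1$.

If $\kappa=1$, replace $(\phi,\psi)$ by $(\phi+c,\psi-c)$, so that $\phi''=\phi$ and $\psi''=-\psi$. Then $\phi=c_+e^x+c_-e^{-x}$ and, after translating $y$, $\psi=-b\cos y$ with $b\geq 0$. Now~\eqref{Gauss} reads
\[
1=(\phi^2-\phi'^2)-(\psi^2+\psi'^2)=4c_+c_--b^2.
\]
Thus $4c_+c_-=a^2$, and translating $x$ gives $\phi=\pm a\cosh x$. The sign is positive because $f>0$ and $a>b$.
\end{proof}

\section{The Model Surfaces}\label{ModelSec}

\subsection{Fundamental forms}
The surfaces in the theorem are defined by Weierstrass data $(G,h\,\d z)$ on $\C$. Such data describe the minimal immersion $\FF=\re\ZZ$, where
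\[
\ZZ=(Z_1,Z_2,Z_3)=\int\left(\tfrac12(G^{-1}-G),\tfrac i2(G^{-1}+G),1\right)h\,\d z.
\]
By the standard formulas~\cite{Karcher}, $G$ is the stereographic projection of the unit normal of $\FF$, the metric is $f^2|\d z|^2$ with $f=\frac12(|Gh|+|G^{-1}h|)$, and $Q=-G^{-1}G'h\,\d z^2$.

\emph{Enneper's surface} has $G=h=z$. Hence
\begin{equation}\label{Enneper}
\begin{gathered}
\ZZ=\left(\tfrac12z-\tfrac16z^3,\ \tfrac i2z+\tfrac i6z^3,\ \tfrac12z^2\right),\\
f=\tfrac12(1+|z|^2),\qquad Q=-\d z^2.
\end{gathered}
\end{equation}

The \emph{deformed catenoid} $C_t$ and the \emph{deformed helicoid} $H_t$ of~\cite[Section 4.1]{BM} have
\[
G=\frac{t-e^z}{1-te^z},\qquad h=\sigma\,\frac{(1-te^{-z})(1-te^z)}{1-t^2},\qquad -1<t<1,
\]
with $\sigma=1$ and $\sigma=-i$, respectively. The catenoid is $C_0$ and the helicoid is $H_0$. We only need $t\in[0,1)$. Put $a=\frac{1+t^2}{1-t^2}$ and $b=\frac{2t}{1-t^2}$, so that $b$ takes every value in $[0,\infty)$ and $a=\sqrt{1+b^2}$. From $h=\sigma(a-b\cosh z)$, $G'/G=\sigma/h$ and
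\[
Gh=-\sigma\,\frac{e^{-z}(e^z-t)^2}{1-t^2},\qquad G^{-1}h=-\sigma\,\frac{e^{-z}(1-te^z)^2}{1-t^2}
\]
we obtain
\begin{equation}\label{Deformed}
\begin{gathered}
\ZZ=\sigma\bigl(\cosh z,\ i(bz-a\sinh z),\ az-b\sinh z\bigr),\\
f=a\cosh x-b\cos y,\qquad Q=-\sigma\,\d z^2.
\end{gathered}
\end{equation}

We call these immersions $\FF:\C\to\R^3$ the \emph{models}. For each of them there is a linear form $\ell$ on $\C^3$ with
\begin{equation}\label{Ell}
\ell(\ZZ(z))=z,
\end{equation}
namely $Z_1-iZ_2$ in~\eqref{Enneper} and $\sigma^{-1}(ibZ_2+aZ_3)$ in~\eqref{Deformed}.

\subsection{Double points}
\begin{lem}\label{DoubleLem}
For Enneper's surface, and for $C_t$ and $H_t$ with $0<t<1$, there is a $z\in\C$ with $\FF(z)=\FF(-z)$ and $G(z)\neq G(-z)$.
\end{lem}
\begin{proof}
For Enneper's surface take $z=\sqrt3$. In the other cases, by~\eqref{Deformed}, the equation $\FF(z)=\FF(-z)$ means
\[
\sinh x\cos y=kx,\qquad k\cosh x\sin y=y,
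\]
where $k=a/b$ for $C_t$ and $k=b/a$ for $H_t$. Choose $x_0>0$ so that $kx<\sinh x$ for $x\geq x_0$, and an integer $m$ with $2\pi m>k\cosh x_0$. The first equation holds along the curve
\[
y(x)=2\pi m+\arccos\frac{kx}{\sinh x},\qquad x\geq x_0.
\]
The function $k\cosh x\sin y(x)-y(x)$ is negative at $x_0$. It tends to $+\infty$ with $x$, because $y(x)\to2\pi m+\frac\pi2$. So both equations hold at a point $z$ with $x>0$. There $e^z\neq e^{-z}$, and hence $G(z)\neq G(-z)$.
\end{proof}

\section{Proof of the Characterization}

\begin{thm}\label{CharThm}
Suppose $\Sigma\subset\R^3$ is a connected, oriented, non-flat minimal surface and $\lambda\in\R\setminus\{0\}$. Modulo rigid motions and homotheties:
\begin{enumerate}
\item\label{EnnCase} $P\equiv 0$ forces $\Sigma$ to lie in Enneper's surface;
\item\label{CatCase} $P\equiv\lambda Q$ forces $\Sigma$ to lie in a deformed catenoid, and to be the catenoid if it is properly embedded;
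\item\label{HelCase} $P\equiv i\lambda Q$ forces $\Sigma$ to lie in a deformed helicoid, and to be the helicoid if it is properly embedded.
\end{enumerate}
\end{thm}

\begin{rem}
Helicoids of both handednesses satisfy the hypothesis of~\eqref{HelCase}, so one has to allow either reflections or, as we do, homotheties of negative ratio. This makes no difference in the other two cases, where the models have a plane of symmetry.
\end{rem}

We first prove the inclusions, in a slightly stronger form. Let $\tilde\x:\tilde M\to\R^3$ be the lift of $\x$ to the universal cover of $M$.

\begin{prop}\label{FactorProp}
Suppose one of the three equations in Theorem~\ref{CharThm} holds on a non-empty open set of non-umbilic points. Then, after a rigid motion and a homothety, $\tilde\x=\FF\circ\zeta$, where $\FF$ is a model of the corresponding type and $\zeta:\tilde M\to\C$ is a local biholomorphism.
\end{prop}
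\begin{proof}
We begin in a small coordinate rectangle $U$ inside the given open set.

{\bf Case \eqref{EnnCase}:} Choose $z$ as in~\eqref{Adapted} with $\sigma=1$. By Lemma~\ref{SepLem} we may assume $f=\frac1{2c}(1+c^2|z|^2)$. After replacing $\x$ by $c^2\x$ and the coordinate $z$ by $cz$, the pair $(f,Q)$ is that of~\eqref{Enneper}.

{\bf Cases \eqref{CatCase} and \eqref{HelCase}:} Let $\sigma=1$ and $\sigma=-i$, respectively. Replacing $\x$ by $2\lambda\x$ gives $P=Q/(2\sigma)$. So $P=-\frac12\d z^2$ in a coordinate as in~\eqref{Adapted}. By Lemma~\ref{SepLem} we may assume that $(f,Q)$ is the pair in~\eqref{Deformed} for some $t\in[0,1)$.

In every case, Bonnet's theorem gives $\x=\FF\circ z$ on $U$ after a rigid motion. Identify $U$ with one of its lifts to $\tilde M$. As $\tilde\x$ is harmonic, it is the real part of a holomorphic map $\XX:\tilde M\to\C^3$. Adding an imaginary constant, we arrange that $\XX=\ZZ\circ z$ on $U$. By~\eqref{Ell}, the holomorphic function $\zeta=\ell\circ\XX$ extends $z$ to all of $\tilde M$. The identity theorem now gives $\XX=\ZZ\circ\zeta$ on $\tilde M$, so $\tilde\x=\FF\circ\zeta$. Finally, $\d\zeta$ has no zeros because $\tilde\x$ is an immersion.
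\end{proof}

\begin{proof}[Proof of Theorem~\ref{CharThm}]
By Proposition~\ref{FactorProp} we may assume $\Sigma\subset\FF(\C)$ for a model $\FF$ of the stated type. It remains to treat the case where $\Sigma$ is properly embedded, and hence is a closed real-analytic submanifold of $\R^3$.

The interior $W$ of $\FF^{-1}(\Sigma)$ contains $\zeta(\tilde M)$, so it is not empty. If $z_0\in\overline W$, then $\FF(z_0)\in\Sigma$, and near this point $\Sigma$ is the zero set of a real-analytic function $\rho$. On a small disk about $z_0$ the analytic function $\rho\circ\FF$ vanishes on a non-empty open set, hence identically. So $z_0\in W$. It follows that $W=\C$, that is, $\Sigma=\FF(\C)$.

Regard $\n$ as a function on the embedded surface $\Sigma$. As $\C$ is connected, the unit normal of $\FF$ is $\pm\n\circ\FF$ with a fixed sign. Thus $\FF(z)=\FF(-z)$ implies $G(z)=G(-z)$. By Lemma~\ref{DoubleLem}, the model is $C_0$ in Case~\eqref{CatCase} and $H_0$ in Case~\eqref{HelCase}.
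\end{proof}

\section{The Curvature Estimate}\label{CurvSec}
For $\alpha>0$, Bernstein and Mettler measure the entropy form by
\[
\|T\|_{\Sigma,\alpha}=2^{\frac1{2(1+\alpha)}}\int_{\Sigma\cap\{K\neq0\}}|T|_g^{\frac1{1+\alpha}}|K|^{\frac\alpha{1+\alpha}}\,\mu_g,
\]
where $\mu_g$ is the area element. This is scale invariant, since $|T|_g$ and $|K|$ both scale inversely to area. We write $B_R$ for the open ball of radius $R$ about $0\in\R^3$. In this section $\Sigma$ need not be connected.

\begin{thm}[{\cite[Theorem 5.3]{BM}}]\label{CurvThm}
For each $\alpha>0$ there are $\epsilon,C>0$ with the following property. Every minimal surface $\Sigma$ that is properly embedded in $B_{2R}$ and has $\|T\|_{\Sigma,\alpha}<\epsilon$ satisfies $|A|\leq C/R$ on $\Sigma\cap B_R$.
\end{thm}

\begin{rem}
We blow up at the same points as~\cite{BM}. There the limit is shown to be properly embedded and of multiplicity one, using the lamination closure theorem~\cite{MR} and the flatness of complete stable surfaces~\cite{FCS}. An immersed limit is enough, because transverse self-intersections survive perturbation.
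\end{rem}

\begin{proof}
Take $R=1$. If the claim fails, there are surfaces $\Sigma_j$ with $\|T\|_{\Sigma_j,\alpha}\to0$ and $\sup_{\Sigma_j\cap B_1}|A|\to\infty$. Let $(\frac32-|p|)|A|(p)$ attain its maximum $2r_j$ over $\Sigma_j\cap\overline{B}_{3/2}$ at $p_j$. Then $r_j\to\infty$, and $|A|\leq2|A|(p_j)$ within distance $\frac12(\frac32-|p_j|)$ of $p_j$. Translate $p_j$ to $0$, dilate by $|A|(p_j)$ and intersect with $B_{r_j}$. The new surfaces, still called $\Sigma_j$, are properly embedded in $B_{r_j}$ and satisfy
\[
|A|\leq2,\qquad |A|(0)=1,\qquad \|T\|_{\Sigma_j,\alpha}\to0.
\]

Let $\x_j$ be the exponential map of $\Sigma_j$ at $0$, defined on the disk of radius $r_j$ in $T_0\Sigma_j\cong\R^2$. Since $K\leq0$, we have $|\d\x_j(v)|\geq|v|$. Since $|A|\leq 2$, every point of $\Sigma_j\cap B_{r_j-1}$ has a neighborhood in $\Sigma_j$ which is a graph over a tangent disk of fixed radius, with uniform $C^2$ bounds. Interior elliptic estimates bound all higher derivatives of these graphs. By the geodesic equation, each derivative of $\x_j$ is then bounded on compact sets, uniformly for large $j$. So a subsequence converges smoothly on compact sets to a minimal immersion $\x:\R^2\to\R^3$. It has $|A|(0)=1$, and it is complete because $|\d\x(v)|\geq|v|$.

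On a small closed disk $D$ about $0$, the maps $\x$ and, for large $j$, $\x_j$ are injective and have no umbilic points. Therefore $\|T\|_{\x(D),\alpha}=\lim\|T\|_{\x_j(D),\alpha}=0$, and $P=0$ on $D$. By Proposition~\ref{FactorProp}, up to a rigid motion and a homothety $\x=\FF\circ\zeta$, where $\FF$ is Enneper's surface. The map $\zeta$ is a local isometry of the induced metrics and its domain is complete, so it is onto.

Choose $q_\pm$ with $\zeta(q_\pm)=\pm\sqrt3$. Then $\x(q_+)=\x(q_-)$. The tangent planes at $q_\pm$ differ, since $G=\pm\sqrt3$ there and the antipode of $\sqrt3$ is $-1/\sqrt3$. So $(q,q')\mapsto\x(q)-\x(q')$ is a submersion at its zero $(q_+,q_-)$. It follows that, for large $j$, the map $\x_j$ also has a double point with two different tangent planes. This is impossible, as $\x_j$ is an immersion into the embedded surface $\Sigma_j$.
\end{proof}

\end{document}
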